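\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newproof{pf}{Proof}
\newcommand{\BM}{{\mathfrak{A}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\hatGamma}{\widehat{\Gamma}}
\newcommand{\hatV}{\widehat{\V}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of the $Q$-polynomial Property for\\
Double Covers of Symplectic Dual Polar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\equiv1$ mod~4 be a prime power and let $n\geqslant1$. Moorhouse and
Williford defined a $(2n+1)$-class association scheme on a double cover of the
dual polar graph of type $Sp(2n,q)$, and showed that it has two $Q$-polynomial
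orderings. We give a self-contained proof which uses no intersection numbers,
eigenvalues or Gaussian coefficients. A single orthogonality relation, checked
on one line of the dual polar space, shows that a chain of $2n+2$ invariant
spaces of functions is strictly increasing. The theorem follows by counting
dimensions.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{intro}

The $P$-polynomial and $Q$-polynomial association schemes were singled out by
Delsarte~\cite{PD} as natural settings for codes and designs, respectively;
see also \cite{BI,BCN}. Distance-regular graphs supply many schemes having
both properties. Families which have an unbounded number of classes, and are
$Q$-polynomial without being $P$-polynomial, are scarce; see \cite{MMW,MW}.
One of them is due to Moorhouse and Williford~\cite{MW}. For every
$n\geqslant1$ and every prime power $q\equiv1$ mod~4, they use the Maslov index
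to construct a double cover of the symplectic dual polar graph, and on it a
$(2n+1)$-class scheme $\mathcal{S}=\mathcal{S}_{n,q}$. Their main result
\cite[Theorem~7.2]{MW} is that $\mathcal{S}$ is $Q$-polynomial, with two
$Q$-polynomial orderings.

The original proof, which is the only earlier one known to us, works with the
parameters of the scheme. A count of triples according to their Maslov index is
combined with the intersection array of the dual polar graph to give an
intersection matrix of $\mathcal{S}$. A criterion for the $Q$-polynomial
property is then established, applicable when this matrix has distinct
eigenvalues. Finally the criterion is verified for an explicit sequence of
polynomials, by calculations with Gaussian coefficients in each parity.

In this paper we prove the theorem without finding these parameters. We write
down spaces of functions $F_0\subseteq F_1\subseteq\cdots\subseteq F_{2n+1}$
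which are visibly invariant under $Sp(2n,q)$, and such that $F_\ell$ contains
the columns of the $\ell$th entrywise power of a matrix $G$ with entries
$\pm q^{-k/2}$. The scheme has only $2n+2$ eigenspaces, so if all the inclusions
are strict then each step adds exactly one eigenspace, and the $Q$-polynomial
property follows. Strictness comes from playing the two square roots of $q$
against each other: on every line of the dual polar space, the columns of $G$
are orthogonal to those of the matrix obtained by changing the sign
of~$\sqrt q$. Apart from linear algebra, the proof needs only Witt's extension
theorem. It also describes the eigenspaces, and shows how the two orderings are
related. We do not treat the $P$-matrix or the full automorphism group, which
are separate results of~\cite{MW}.

Several of the ingredients have earlier sources. The entries of $G$, and the
change of sign which gives the second ordering, are taken from~\cite{MW}; and
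our two local evaluations of the Maslov index are versions of
\cite[Lemmas 4.5 and~4.6]{MW}, proved here directly. Oriented Lagrangian
subspaces are familiar from the theory of the Weil representation \cite{LV,GH}.
The description of eigenspaces by inclusion of subspaces goes back to
Delsarte~\cite{D76}, and for dual polar graphs to Stanton \cite{St80,St86};
the even functions in our chain give this classical filtration. The odd
functions form a degenerate principal series representation (see~\cite{EL}),
and the pairing of degrees $\ell$ and $2n+2-\ell$ has an analogue over local
fields in the work of Kudla and Rallis~\cite{KR}. The final dimension count is
akin to the characterization of $Q$-polynomial schemes by Schur diameter
\cite{Go,KN}. None of these results is assumed below.

Section~\ref{dual_polar} defines the Maslov index, and
Section~\ref{double_cover} proves the orthogonality relation. In
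Section~\ref{scheme} we check that $\mathcal{S}$ is an association scheme. The
main theorem is proved in Section~\ref{Q-poly}, and
Section~\ref{orderings} collects some by-products of the proof.

\section{Dual polar graphs and the Maslov index}\label{dual_polar}

Throughout, $n\geqslant1$ and $q\equiv1$ mod~4, so that the quadratic character
$\chi:\Fq^\times\to\{\pm1\}$ satisfies $\chi(-1)=1$. Let $B$ be a nondegenerate
alternating form on $V=\Fq^{2n}$, with isometry group $Sp(2n,q)$. A
{\em generator\/} is a subspace $X$ with $X^\perp=X$, that is, a totally
isotropic subspace of dimension~$n$. For generators $X,Y$ put
$d(X,Y)=n-\dim(X\cap Y)$. The {\em dual polar graph\/} $\Gamma$ has the set $\V$
of generators as its vertex set, with $X$ adjacent to $Y$ when $d(X,Y)=1$.

An {\em orientation\/} of $X\in\V$ is a function $o$ from the bases of $X$ to
$\{\pm1\}$, such that a change of basis with matrix $A$ multiplies the value of
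$o$ by $\chi(\det A)$. The order of the vectors in a basis is immaterial, since
$\chi(-1)=1$. Each generator has two orientations $\pm o$. Let $\hatV$ be the
set of {\em oriented generators\/} $x=(X,o_x)$, and write $-x=(X,-o_x)$. The
generators underlying $x,y,z,w$ will always be called $X,Y,Z,W$. The group
$Sp(2n,q)$ acts on $\hatV$ by transporting bases.

Let $x,y\in\hatV$ with $d(X,Y)=k$. Bases of $X$ and $Y$ are {\em adapted\/} if
they have the form $(c,a)$ and $(c,b)$, where $c$ is a basis of $X\cap Y$,
$a=(a_1,\ldots,a_k)$ and $b=(b_1,\ldots,b_k)$. The matrix $[B(a_i,b_j)]$ is then
nonsingular: a combination of the $a_i$ which is orthogonal to every $b_j$ lies
in $X\cap Y^\perp=X\cap Y$, and so is zero. Define the {\em Maslov index\/}
\begin{equation}\label{maslov}
s(x,y)=o_x(c,a)\,o_y(c,b)\,\chi\bigl(\det[B(a_i,b_j)]\bigr),
\end{equation}
where the empty determinant is~$1$.

\begin{proposition}\label{basic}
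The value $s(x,y)$ does not depend on the adapted bases. The function $s$ is
symmetric and $Sp(2n,q)$-invariant, with $s(x,x)=1$ and $s(-x,y)=-s(x,y)$.
\end{proposition}

\begin{pf}
Two choices of adapted bases are related by block triangular matrices, with
diagonal blocks $C,A$ for $X$ and $C,A'$ for $Y$. The three factors in
\eqref{maslov} are multiplied by $\chi(\det C\det A)$, $\chi(\det C\det A')$ and
$\chi(\det A\det A')$, whose product is~$1$. Exchanging $x$ with $y$ multiplies
the determinant by $(-1)^k$, which is a square. The other assertions are
immediate from~\eqref{maslov}.\qed
\end{pf}

In~\cite{MW}, a determinant function $\delta_X$ is fixed on each generator, and
the vertices are pairs $(X,\varepsilon)$ with $\varepsilon=\pm1$. Such a pair
corresponds to the orientation $\varepsilon\cdot(\chi\circ\delta_X)$ of $X$.
Under this correspondence, \eqref{maslov} is by definition the quantity written
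there as $\varepsilon\varepsilon'\sigma(X,Y)$.

\section{The Double Cover}\label{double_cover}

The double cover $\hatGamma\to\Gamma$ has vertex set $\hatV$, with $x$ adjacent
to $y$ when $d(X,Y)=1$ and $s(x,y)=1$. Fix a real number $r$, of either sign,
with $r^2=q$. For $y\in\hatV$ define functions on $\hatV$ by
\[g_y(x)=s(x,y)\,r^{-d(X,Y)},\qquad g'_y(x)=s(x,y)\,(-r)^{-d(X,Y)}.\]
Let $G$ and $G'$ be the symmetric matrices having these functions as their
columns. Call a function $f$ on $\hatV$ {\em even\/} if $f(-x)=f(x)$ for all
$x$, and {\em odd\/} if $f(-x)=-f(x)$ for all $x$. Thus $g_y$ and $g'_y$ are odd.

Let $H$ be a totally isotropic subspace of dimension $n-1$. The generators
containing $H$ are the $q+1$ subspaces $H+\langle u\rangle$ with
$u\in H^\perp\setminus H$. They are mutually adjacent, and form a {\em line\/}
of the dual polar space. The next lemma is the usual nearest-point property of
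lines (see \cite[\S9.4]{BCN}), with signs included.

\begin{lemma}\label{nearest}
Given $H$ as above and $y\in\hatV$, there exists $w\in\hatV$ with $W\supseteq H$
such that for all $x\in\hatV$ with $X\supseteq H$,
\[d(X,Y)=d(X,W)+d(W,Y)\quad\mbox{and}\quad s(x,y)=s(x,w)\,s(w,y).\]
\end{lemma}

\begin{pf}
Extend a basis $c$ of $H\cap Y$ to a basis $(c,h)$ of $H$, where
$h=(h_1,\ldots,h_m)$. The space $Y\cap H^\perp=(Y+H)^\perp$ has dimension
$n-m=\dim(H\cap Y)+1$, so it has a basis $(c,v)$ with $v\notin H$. Extend this
to a basis $(c,v,b)$ of $Y$, where $b=(b_1,\ldots,b_m)$. Let $w$ be the
generator $W=H+\langle v\rangle$ with either orientation.

If $X=W$ then $x=\pm w$, and both identities are clear. Otherwise
$X=H+\langle u\rangle$ does not contain $v$. Since $X$ and $W$ lie between $H$
and $H^\perp$, we have
\[X\cap W=H,\qquad W\cap Y=\langle c,v\rangle,\qquad X\cap Y=\langle c\rangle.\]
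The corresponding distances are $1$, $m$ and $m+1$. Moreover, any two of the
bases $(c,u,h)$, $(c,v,h)$, $(c,v,b)$ of $X,W,Y$ are adapted, up to order. Put
$M=[B(h_i,b_j)]$. As $B(h_i,v)=0$, the determinants in $s(x,w)$, $s(w,y)$ and
$s(x,y)$ are respectively
\[B(u,v),\qquad\det M,\qquad
\det\begin{pmatrix}B(u,v)&*\\0&M\end{pmatrix}=B(u,v)\det M.\]
The factor $o_w(c,v,h)$ occurs twice in $s(x,w)s(w,y)$, and the result
follows.\qed
\end{pf}

We now come to the orthogonality relation. For $n=1$ it amounts to the identity
$(I+C/r)(I-C/r)=0$ for Paley's conference matrix $C$ of order $q+1$~\cite{Pa},
and the general case reduces to the same calculation.

\begin{lemma}\label{orthogonal}
For every subspace $U\leqslant V$ with $\dim U<n$, and all $y,z\in\hatV$,
\[\sum_{x\in\hatV,\;X\supseteq U}g_y(x)\,g'_z(x)=0.\]
\end{lemma}

\begin{pf}
Every generator containing $U$ has the same positive number of hyperplanes
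containing $U$. So it suffices to prove the identity for each totally isotropic
$(n-1)$-space $H$ in place of $U$, and then to add over all $H\supseteq U$.
On the set $\{x:X\supseteq H\}$, Lemma~\ref{nearest} shows that $g_y$ is a
constant multiple of some $g_w$ with $W\supseteq H$; and likewise for $g'_z$.
We may therefore assume that $Y$ and $Z$ contain $H$. The summand is even, so we
need only take one term for each of the $q+1$ generators $X\supseteq H$.

If $Y=Z$, these terms add up to $\pm(1-q/r^2)=0$. If $Y\neq Z$, the terms for
$X=Y$ and $X=Z$ are $-s(y,z)/r$ and $s(y,z)/r$, which cancel. Write
$Y=H+\langle u\rangle$ and $Z=H+\langle v\rangle$, and let $c$ be a basis
of~$H$. The remaining generators are $X=H+\langle u+\alpha v\rangle$ for
$\alpha\in\Fq^\times$. Since
$B(u+\alpha v,u)\,B(u+\alpha v,v)=-\alpha B(u,v)^2$, they contribute
\[-\frac1q\,o_y(c,u)\,o_z(c,v)\sum_{\alpha\in\Fq^\times}\chi(\alpha)=0,\]
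as required.\qed
\end{pf}

\section{The Association Scheme}\label{scheme}

A {\em (symmetric) $D$-class association scheme\/} on a finite set $\Omega$ is a
partition of $\Omega\times\Omega$ into nonempty symmetric relations
$R_0,\ldots,R_D$, with $R_0$ the identity relation, such that the real matrices
which are constant on every $R_i$ form an algebra $\BM$ under matrix
multiplication. This {\em Bose--Mesner algebra\/} has dimension $D+1$. It has a
basis of mutually orthogonal idempotents, unique up to order, called its
{\em primitive idempotents\/}. An ordering $E_0,\ldots,E_D$ of them is
{\em $Q$-polynomial\/} if each $E_\ell$ is obtained by applying a polynomial of
degree $\ell$ to the entries of~$E_1$.

The relations of $\mathcal{S}$ on $\hatV$ are defined, for
$0\leqslant k\leqslant n$, by
\begin{align*}
R_k&=\{(x,y):d(X,Y)=k,\ s(x,y)=1\},\\
R_{2n+1-k}&=\{(x,y):d(X,Y)=k,\ s(x,y)=-1\}.
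\end{align*}
They are nonempty, since subsets of a hyperbolic basis span generators at every
distance, and $y$ may be replaced by $-y$. They are precisely the level sets of
$G$, whose entries take the $2n+2$ distinct values $\pm r^{-k}$.

We use Witt's theorem \cite[Theorem~3.9]{Ar} in the following form: every linear
bijection between two subspaces of $V$ which preserves $B$ extends to an element
of $Sp(2n,q)$.

\begin{theorem}\label{orbits}
The relations $R_0,\ldots,R_{2n+1}$ are the orbits of $Sp(2n,q)$ on
$\hatV\times\hatV$. They form a symmetric association scheme $\mathcal{S}$,
whose Bose--Mesner algebra $\BM$ consists of all real matrices commuting with
the action of $Sp(2n,q)$ on $\hatV$.
\end{theorem}

\begin{pf}
By Proposition~\ref{basic}, the relations are symmetric and invariant, and $R_0$
is the identity relation. Given $x,y$ with $d(X,Y)=k$, take adapted bases
$(c,a)$ and $(c,b)$. Rescale one vector of $c$ or $a$ so that $o_x(c,a)=1$; then
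replace the $b_j$ by linear combinations of them so that $[B(a_i,b_j)]$ is the
identity matrix. Now $o_y(c,b)=s(x,y)$, and $(c,a,b)$ is a basis of $X+Y$ whose
Gram matrix depends only on~$k$. For two pairs in the same relation, Witt's
theorem gives an element of $Sp(2n,q)$ taking one such basis to the other. It
takes the first pair to the second, orientations included.

Thus the relations are the orbits. A matrix is constant on the orbits exactly
when it commutes with the group, and such matrices form an algebra.\qed
\end{pf}

Since $-I$ acts trivially on $\hatV$, and the map $x\mapsto-x$ preserves every
relation, these are also the orbits of $2\times PSp(2n,q)$, as in~\cite{MW}.

\section{The $Q$-polynomial property}\label{Q-poly}

Give the space of real functions on $\hatV$ its standard inner product; products
and powers of functions are taken pointwise. For a subspace $U\leqslant V$, let
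$e_U(x)=1$ if $U\subseteq X$, and $e_U(x)=0$ otherwise. These functions are even
and satisfy $e_Ue_T=e_{U+T}$. A {\em monomial of weight\/} $2\dim U+\varepsilon$
is an expression
\[e_U\,g_y^{\,\varepsilon},\qquad
U\leqslant V,\quad y\in\hatV,\quad\varepsilon\in\{0,1\}.\]
Let $F_\ell$ be the span of the monomials of weight at most $\ell$. Then
$F_{-1}=0$, the space $F_0$ consists of the constants, and
$F_{\ell-1}\subseteq F_\ell$. Each $F_\ell$ is invariant under $Sp(2n,q)$,
which permutes the monomials of each weight.

\begin{lemma}\label{chain}
Let $0\leqslant\ell\leqslant2n+1$. Then
\begin{itemize}
\item[(i)]$g_y^{\,\ell}\in F_\ell$ for every $y\in\hatV$; and
\item[(ii)]$F_{\ell-1}\neq F_\ell$.
\end{itemize}
\end{lemma}

\begin{pf}
Write $\ell=2j+\varepsilon$ with $0\leqslant j\leqslant n$ and
$\varepsilon\in\{0,1\}$. Since $g_y(x)^2=q^{-n}|X\cap Y|$, we have
\[g_y^{\,\ell}=\Bigl(q^{-n}\sum_{v\in Y}e_{\langle v\rangle}\Bigr)^{\!j}
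g_y^{\,\varepsilon}.\]
Expanding the power gives (i), because $j$ vectors span a subspace of dimension
at most~$j$.

For (ii), fix $z\in\hatV$, write $Z=S\oplus T$ with $\dim S=j$, and put
\[\varphi=e_T\,g_z^{\,1-\varepsilon}\,g'_z.\]
The monomial $e_S\,g_z^{\,\varepsilon}\in F_\ell$ has inner product
$\sum_{x=\pm z}g_z(x)g'_z(x)=2$ with $\varphi$. It is therefore enough to show
that every monomial $f=e_U\,g_y^{\,\eta}$ of weight less than $\ell$ is
orthogonal to $\varphi$. If $\eta\neq\varepsilon$, then $f\varphi$ is odd, so
its values add up to zero. If $\eta=\varepsilon$, then $\dim U<j$ and so
$\dim(U+T)<n$. In this case $f\varphi$ is either $e_{U+T}\,g_z\,g'_z$ or
$e_{U+T}\,g_y\,g'_z$, and its values add up to zero by
Lemma~\ref{orthogonal}.\qed
\end{pf}

We can now prove the theorem of Moorhouse and Williford.

\begin{theorem}\label{main}
For every $n\geqslant1$ and every prime power $q\equiv1$ mod~$4$, the
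$(2n+1)$-class scheme $\mathcal{S}$ is $Q$-polynomial. It has two distinct
$Q$-polynomial orderings, in which $E_1$ is a multiple of $G$ and of $G'$
respectively.
\end{theorem}

\begin{pf}
Let $\Pi_\ell$ be the orthogonal projection onto $F_\ell$. The group acts by
orthogonal matrices and preserves $F_\ell$, so $\Pi_\ell\in\BM$ by
Theorem~\ref{orbits}. The matrices
\[E_\ell=\Pi_\ell-\Pi_{\ell-1},\qquad0\leqslant\ell\leqslant2n+1,\]
are mutually orthogonal idempotents, and they are nonzero by
Lemma~\ref{chain}(ii). Since $\dim\BM=2n+2$, they are the primitive idempotents
of~$\mathcal{S}$.

The entrywise power $G^{\circ\ell}$ lies in $\BM$, and Lemma~\ref{chain}(i) says
that $\Pi_\ell G^{\circ\ell}=G^{\circ\ell}$. Hence $G^{\circ\ell}$ is a linear
combination of $E_0,\ldots,E_\ell$. The matrices
$G^{\circ0},\ldots,G^{\circ(2n+1)}$ are linearly independent, because $G$ has
$2n+2$ distinct entries. Comparing dimensions, we obtain
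\[\langle G^{\circ0},G^{\circ1},\ldots,G^{\circ\ell}\rangle
=\langle E_0,E_1,\ldots,E_\ell\rangle
\qquad\mbox{for }0\leqslant\ell\leqslant2n+1.\]
So $E_\ell$ is an entrywise polynomial in $G$ of degree exactly $\ell$. The
columns of $G$ are odd, so $E_0G=0$ and $G$ is a nonzero multiple of $E_1$. Thus
the ordering $E_0,\ldots,E_{2n+1}$ is $Q$-polynomial.

The sign of $r$ was arbitrary. Using $-r$ gives a $Q$-polynomial ordering
$E'_0,\ldots,E'_{2n+1}$ in which $E'_1$ is a multiple of $G'$. The matrices $G$
and $G'$ both have diagonal entries~$1$, but they differ on $R_1$; so
$E'_1\neq E_1$.\qed
\end{pf}

\section{The two orderings}\label{orderings}

The same chain of spaces determines the permutation relating the two orderings,
and accounts for two further properties of $\mathcal{S}$ noted in~\cite{MW}.
Recall that a $Q$-polynomial ordering is {\em $Q$-bipartite\/} if each entrywise
product $E_i\circ E_j$ involves only those $E_k$ with $k\equiv i+j$ mod~2. The
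{\em splitting field\/} is the field generated by the entries of the primitive
idempotents.

\begin{corollary}\label{extras}
With the notation of Theorem~\ref{main} and its proof,
\begin{itemize}
\item[(i)]both orderings are $Q$-bipartite;
\item[(ii)]$E'_\ell=E_\ell$ for even $\ell$, and $E'_\ell=E_{2n+2-\ell}$ for
odd $\ell$; and
\item[(iii)]the splitting field of $\mathcal{S}$ is $\Q(\sqrt q)$.
\end{itemize}
\end{corollary}

\begin{pf}
A monomial has the parity of its weight, and even functions are orthogonal to
odd ones. Hence the image of $E_\ell$ consists of functions with the parity of
$\ell$, which gives~(i). It also follows that the monomials of weights
$\ell,\ell-2,\ldots$ span the image of $E_\ell+E_{\ell-2}+\cdots$.

The even monomials do not involve $r$, so $E'_\ell=E_\ell$ for even $\ell$. By
Lemma~\ref{orthogonal}, $e_U\,g_y$ is orthogonal to $e_T\,g'_z$ whenever
$\dim U+\dim T<n$. Therefore, for $0\leqslant i<n$, the sets
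\[\{E_1,E_3,\ldots,E_{2i+1}\}\quad\mbox{and}\quad
\{E'_1,E'_3,\ldots,E'_{2(n-i)-1}\}\]
are disjoint. Their sizes are $i+1$ and $n-i$, so they partition the $n+1$
idempotents of odd index. As this holds for every $i$, the two orderings list
these idempotents in opposite orders, proving~(ii).

Each $F_\ell$ is spanned by functions with values in $\Q(r)$, so $\Pi_\ell$ has
entries in $\Q(r)$. Conversely, $r$ is a ratio of two entries of $E_1$. This
proves~(iii).\qed
\end{pf}

Finally, as observed in~\cite{MW}, there is no third ordering. Suzuki~\cite{SUZ}
proved that a $Q$-polynomial scheme in which $E_1$ has rank greater than~2 has
at most two $Q$-polynomial orderings. The rank condition holds here: three
generators on a line, oriented arbitrarily, give a $3\times3$ submatrix of $G$
with diagonal entries $1$ and other entries $\pm1/\sqrt q$. This submatrix is
strictly diagonally dominant since $q\geqslant5$, and so is nonsingular.

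\begin{thebibliography}{99}

\bibitem{Ar}
E.~Artin, {\em Geometric Algebra}, Interscience, New York, 1957.

\bibitem{BI}
E.~Bannai and T.~Ito, {\em Algebraic Combinatorics I: Association Schemes},
Benjamin/Cummings, Menlo Park, 1984.

\bibitem{BCN}
A.E.~Brouwer, A.M.~Cohen and A.~Neumaier, {\em Distance-Regular Graphs},
Springer, Berlin, 1989.

\bibitem{PD}
P.~Delsarte, An algebraic approach to the association schemes of coding theory,
{\em Philips Res.\ Rep.\ Suppl.} 10 (1973).

\bibitem{D76}
P.~Delsarte, Association schemes and $t$-designs in regular semilattices,
{\em J.~Combin.\ Theory Ser.~A\/} 20 (1976), 230--243.

\bibitem{EL}
N.~Elber and H.~Lheem, Intertwining operators for Siegel parabolics over finite
fields, arXiv:2608.01485 (2026).

\bibitem{Go}
C.D.~Godsil, {\em Algebraic Combinatorics}, Chapman and Hall, New York, 1993.

\bibitem{GH}
S.~Gurevich and R.~Hadani, Quantization of symplectic vector spaces over finite
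fields, {\em J.~Symplectic Geom.} 7 (2009), 475--502.

\bibitem{KR}
S.S.~Kudla and S.~Rallis, Ramified degenerate principal series representations
for $Sp(n)$, {\em Israel J.~Math.} 78 (1992), 209--256.

\bibitem{KN}
H.~Kurihara and H.~Nozaki, A characterization of $Q$-polynomial association
schemes, {\em J.~Combin.\ Theory Ser.~A\/} 119 (2012), 57--62.

\bibitem{LV}
G.~Lion and M.~Vergne, {\em The Weil Representation, Maslov Index and Theta
Series}, Birkh\"auser, Boston, 1980.

\bibitem{MMW}
W.J.~Martin, M.~Muzychuk and J.~Williford, Imprimitive cometric association
schemes: constructions and analysis, {\em J.~Algebraic Combin.} 25 (2007),
399--415.

\bibitem{MW}
G.E.~Moorhouse and J.~Williford, Double covers of symplectic dual polar graphs,
arXiv:1504.01067 (2015).

\bibitem{Pa}
R.E.A.C.~Paley, On orthogonal matrices, {\em J.~Math.\ and Phys.} 12 (1933),
311--320.

\bibitem{St80}
D.~Stanton, Some $q$-Krawtchouk polynomials on Chevalley groups,
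{\em Amer.\ J.~Math.} 102 (1980), 625--662.

\bibitem{St86}
D.~Stanton, $t$-designs in classical association schemes,
{\em Graphs Combin.} 2 (1986), 283--286.

\bibitem{SUZ}
H.~Suzuki, Association schemes with multiple $Q$-polynomial structures,
{\em J.~Algebraic Combin.} 7 (1998), 181--196.

\end{thebibliography}

\end{document}
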